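\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\di{\partial}
\def\eps{\epsilon_{abcd}}
\def\w{\wedge}
\def\dv{\mathop{\rm div}}

\begin{document}

\title{\bf A moving rotating black hole in TEGR as a matter ball:\\ ten charges and the equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covariant Noether formalism of the Teleparallel Equivalent of General Relativity (TEGR) is applied to a Kerr black hole with arbitrary velocity, position and spin direction. Gauges are constructed by two quadratures in which the current measured by freely falling observers is exactly that of a moving matter ball with a prescribed mass profile, while the total energy and momentum are $\gamma M$ and $\gamma M{\bf v}$. In one of them the current vanishes identically. This answers the open question of a gauge compatible with the equivalence principle for the Kerr solution. With a spin term added to the superpotential, these gauges give all ten Poincar\'e charges correctly, and in the Kerr--Schild gauge the ten charges are exact on every enclosing surface. For a general isolated system we show that no gauge with contortion $o(r^{-3/2})$ can replace the spin term, and that gauges with contortion $O(r^{-3/2})$ give every value of the 4-momentum.
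\end{abstract}

\section*{Introduction}

Noether's theorem provides TEGR with conserved quantities that are covariant under both coordinate and local Lorentz transformations \cite{ORP,EPT}. They depend on a flat inertial spin connection (ISC) which the field equations leave free. Its choice is called a {\em gauge} \cite{EKPT}. Emtsova and Petrov \cite{EP} treated a moving Schwarzschild black hole in one gauge and obtained $E=\gamma M$ and $P=\gamma vM$ by analogy with a moving matter ball; see \cite{Maluf} for an earlier pure tetrad calculation and \cite{EP22} for further gauges. The analogy in \cite{EP} is only formal. The density found there is negative everywhere, and the mass $M$ comes from the surface integral at infinity rather than from the integral of the density.

Less is known for a rotating hole. For the Kerr solution at rest, gauges giving the mass $M$ and the angular momentum $aM$ are available \cite{ORP,Frob,Kerr}, but other natural tetrads give $2aM/3$ \cite{Frob} or $aM/3$ \cite{EP26} in magnitude. The equivalence principle is expressed in this formalism by the vanishing of the Noether current of freely falling observers. Gauges with this property were found for the Schwarzschild solution \cite{EKPT} and for plane waves \cite{Wave}. A freely falling tetrad for the Kerr solution was studied in \cite{LOP}, and the search for a zero-current gauge in \cite{Kerr} was unsuccessful. We know of no later solution.

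Our main goal is to construct such a gauge and, more generally, to make the analogy of \cite{EP} an identity for a moving Kerr black hole (Result~\ref{R3}). The second goal is to obtain all ten Poincar\'e charges (Result~\ref{R1}). The third is to determine how the charges depend on the gauge for an arbitrary isolated system (Result~\ref{R2}).

Several ingredients are not ours. The linearity of the Einstein equations and of pseudotensors for Kerr--Schild metrics goes back to \cite{GG,ACV}, and such metrics were used in teleparallel gravity in \cite{Frob,GBK,KS}. Adding a spin term to the orbital one is an old idea \cite{Szabados,CNT}, and the term itself is, up to normalization, the surface form of Maluf's angular momentum \cite{FC}. Agreement with the Arnowitt--Deser--Misner (ADM) 4-momentum for rapidly decaying tetrads is known \cite{Moller,FG}. The critical rate is the one familiar from the coordinate dependence of the ADM mass \cite{DS,Chrusciel}, and a tetrad that doubles the energy appears in \cite{Mikhail}. Thus Result~\ref{R2}(a) is included only for completeness.

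\section{Noether charges and gauges in TEGR}

We take signature $(-+++)$, $\kappa=8\pi$ and $\epsilon_{0123}=1$. Let $h^a$ be an oriented and time-oriented tetrad, $\omega^a{}_b$ its Levi-Civita spin connection, $dh^a+\omega^a{}_b\w h^b=0$, and $A^a{}_b$ the ISC. The contortion is $K=A-\omega$. The superpotential of \cite{EPT,EP} is
\[
{\cal J}^{\alpha\beta}(\xi)=\frac h\kappa S_\sigma{}^{\alpha\beta}\xi^\sigma,\qquad
S_\sigma{}^{\alpha\beta}=K^{\alpha\beta}{}_\sigma+\delta^\beta_\sigma K^{\theta\alpha}{}_\theta-\delta^\alpha_\sigma K^{\theta\beta}{}_\theta ,
\]
with $h=\det h^a{}_\mu$, and the current is ${\cal J}^\alpha=\di_\beta{\cal J}^{\alpha\beta}$. We use the 2-form
\be\label{U}
U(\xi)=\frac1{2\kappa}\eps\,h^a(\xi)\,(\omega-A)^{bc}\w h^d .
\ee
Writing out the components gives $\kappa U(\xi)_{23}=-S_a{}^{01}h^a(\xi)$ in any tetrad. So $U(\xi)$ and $dU(\xi)$ are dual to the superpotential and the current of $-\xi$. The sign only means that our observers' vectors point to the future, whereas those of \cite{EP} point to the past. The charge of a closed surface is ${\cal P}(\xi)=\oint U(\xi)$.

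In a simply connected region a gauge is specified by a {\em proper} tetrad, for which $A=0$. Let $h$ and $h'=\Lambda h$ be proper tetrads of two gauges. Relative to $h$ the second gauge has the ISC $B=\Lambda^{-1}d\Lambda$, so
\be\label{change}
U'(\xi)-U(\xi)=-\frac1{2\kappa}\eps\,h^a(\xi)B^{bc}\w h^d,\qquad dB=-B\w B .
\ee
The vacuum field equations are
\be\label{vac}
\eps\,(d\omega^{bc}+\omega^b{}_e\w\omega^{ec})\w h^d=0 .
\ee

In asymptotically Cartesian coordinates the Poincar\'e generators are
\be\label{xi}
\xi=\xi^a\di_a,\qquad \xi^a=\tau^a+\Omega^a{}_bx^b,\qquad\Omega_{ab}=-\Omega_{ba},
\ee
with constant $\tau$ and $\Omega$. For a proper tetrad tending to $dx^a$ we also define the {\em completed} superpotential and charge:
\be\label{hatU}
\hat U(\xi)=U(\xi)+\frac1{4\kappa}\eps\,\Omega^{ab}h^c\w h^d,\qquad\hat{\cal P}(\xi)=\oint\hat U(\xi).
\ee
The second term in $\hat U$ is the spin term. It vanishes for translations.

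The symmetric bilinear form $\langle X,Y\rangle=\eps X^{ab}Y^{cd}$ on the Lorentz algebra is invariant. Hence $\langle\lambda,[\Omega,\Sigma]\rangle+\langle\Omega,[\lambda,\Sigma]\rangle=0$. With $\Sigma^{ab}=dx^a\w dx^b$ this gives, for any antisymmetric $\lambda$,
\be\label{id}
\eps\left(\Omega^a{}_e\lambda^{bc}+\Omega^{ab}\lambda^c{}_e\right)dx^e\w dx^d=0 .
\ee

\section{A moving spinning ball in Minkowski space}

Consider a bounded body with a conserved symmetric energy-momentum tensor $\Theta^{ab}$. Let it have mass $M$, 4-velocity $V^a=\gamma(1,{\bf v})$ and spin tensor $S^{ab}$, and let $X^a$ be a point on the worldline of its centre of mass. Its charge $-\int\Theta^0{}_b\xi^bd^3x$ for the generator (\ref{xi}) is
\be\label{ball}
{\cal P}_{\rm ball}(\xi)=-p_a\tau^a+\tfrac12\Omega_{ab}\left(X^ap^b-X^bp^a+S^{ab}\right),\qquad p^a=MV^a .
\ee
Let $(\bar t,\bar x,\bar y,\bar z)$ be rest-frame coordinates centred on the body, with the spin $aM$ along $\bar z$ and with azimuth $\varphi$. Then (\ref{ball}) says that $\di_{\bar t}$ has the charge $M$, that $\di_\varphi$ has the charge $-aM$, and that the other eight basic generators have zero charge.

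The local model used in \cite{EP} is a ball with a time-independent rest density $\varrho$. Its current is
\be\label{ballcur}
{\cal J}^\alpha=[\gamma\varrho,\ \gamma\varrho{\bf v}],\qquad\mbox{dual to}\qquad\varrho\,d\bar x\w d\bar y\w d\bar z .
\ee
If $\int\varrho\,d^3\bar x=M$, then $\int\gamma{\cal J}^\alpha d^3x=MV^\alpha$. We shall reproduce both (\ref{ball}) and (\ref{ballcur}) for the black hole.

\section{Ten charges of a moving Kerr black hole}

Introduce spheroidal coordinates in the rest frame by $\bar x+i\bar y=Rs\,e^{i\varphi}$, $\bar z=rc$, where
\[
s=\sin\theta,\quad c=\cos\theta,\quad R^2=r^2+a^2,\quad\rho^2=r^2+a^2c^2 .
\]
For $r>0$ the Kerr metric with $M>0$ has the Kerr--Schild form
\be\label{KS}
g=\eta+2H\,l\otimes l,\qquad H=\frac{Mr}{\rho^2},\qquad l=d\bar t+\frac{\rho^2}{R^2}dr-as^2d\varphi .
\ee
Here $l^al_a=0$ and $l^b\di_bl_a=0$, with indices moved by $\eta$. The moving hole is (\ref{KS}) written in coordinates $x^a$ related to the barred ones by an arbitrary Poincar\'e transformation. The {\em Kerr--Schild gauge} has the proper tetrad
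\be\label{KStet}
h^a=dx^a+k^a,\qquad k^a=Hl^a\,l .
\ee
Its Levi-Civita spin connection is exactly
\be\label{om}
\omega_{ab}=\di_bk_a-\di_ak_b .
\ee
Indeed, $dk^a+\omega^a{}_b\w dx^b=0$ because the components $k_{ab}$ are symmetric, and $\omega_{ab}\w k^b=0$ because $\omega_{ab}l^b=(l^b\di_bH)\,l_a\,l$.

Next we show that $\hat U$ has no terms nonlinear in $k$. In the spin term this follows from $k^c\w k^d=0$. Each nonlinear term of (\ref{U}) contains $\eps l^a$ or $\eps l^d$, so in it $\omega^{bc}$ may be replaced by $H(\di^cl^b-\di^bl^c)\,l$. The terms with $k^d$ then vanish by $l\w l=0$. The remaining one is proportional to $l\w\star(l\w dl)$. It vanishes because the contraction of $l^a$ with $l\w dl$ is zero. Thus, apart from a 2-form with constant coefficients,
\be\label{lin}
\hat U(\xi)=\frac1{2\kappa}\eps\left(\xi^a\omega^{bc}+\Omega^{ab}k^c\right)\w dx^d .
\ee
Differentiation gives
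\[
2\kappa\,d\hat U=\eps\,\xi^ad\omega^{bc}\w dx^d-\eps\left(\Omega^a{}_e\omega^{bc}+\Omega^{ab}\omega^c{}_e\right)\w dx^e\w dx^d .
\]
The second term is zero by (\ref{id}). The first is $\xi^a$ times the part of (\ref{vac}) linear in $M$. It is zero because (\ref{vac}) holds for all $M$. Hence $d\hat U=0$, and the charges may be computed on the spheres $\bar t=0$, $|\bar{\bf x}|=L\to\infty$.

The field $k_{ab}$ is invariant under $\bar{\bf x}\to-\bar{\bf x}$ and under rotations about $\bar z$. So is the linear function $\hat{\cal P}(\xi)$, since the inversion reverses both $\eps$ and the orientation of the sphere. Therefore only $\di_{\bar t}$ and $\di_\varphi$ can carry charge. The flux density of the first term in (\ref{lin}) through a sphere with unit normal $n^i$ is
\be\label{flux}
\frac{n^i}\kappa\left[\xi^0(\di_jk_{ij}-\di_ik_{jj})+\xi^j\omega^{0i}{}_j-\xi^i\omega^{0j}{}_j\right],\qquad\omega^{0i}{}_j=\di_0k_{ij}-\di_ik_{0j}.
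\ee
For $\xi=\di_{\bar t}$ we use $k_{ij}=Mn_in_j/L+O(L^{-2})$. To leading order (\ref{flux}) is $2M/\kappa L^2$, and the charge is $M$. For $\xi=\di_\varphi$ we have $k_{0j}\xi^j=-aMs^2/L+O(L^{-3})$, and (\ref{flux}) becomes
\[
-\frac1\kappa\Big(\di_L-\frac1L\Big)(k_{0j}\xi^j)=-\frac{2aMs^2}{\kappa L^2}+O(L^{-4}).
\]
The integral tends to $-2aM/3$, which is the value of \cite{Frob} up to the sign convention. Here $\Omega^{12}=-1$, so the spin term is $-\kappa^{-1}h^0\w h^3$. On the sphere it equals $\kappa^{-1}Hl\w d\bar z\to-\kappa^{-1}aMs^3d\theta\w d\varphi$, which supplies the missing $-aM/3$. The construction is Poincar\'e covariant, so we have proved the following.

\begin{result}\label{R1}
In the Kerr--Schild gauge all ten completed currents of a moving Kerr black hole vanish for $r>0$. On every closed surface in $r>0$ homologous to a large sphere, $\hat{\cal P}(\xi)={\cal P}_{\rm ball}(\xi)$. In particular, the unmodified charges of \cite{EP} give $E=\gamma M$ and ${\bf P}=\gamma M{\bf v}$ on every such surface.
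\end{result}

\section{Dependence of the charges on the gauge}

Now take any metric that, for large $L=|{\bf x}|$ on the slice $t=0$, is vacuum and satisfies $g-\eta=O(L^{-1})$ and $\di g=O(L^{-2})$. The moving Kerr solution is an example. As a reference gauge take the symmetric proper tetrad $h^a=dx^a+k^a{}_bdx^b$, where $k_{ab}=k_{ba}=O(L^{-1})$.

For translations the flux density of $U$ is (\ref{flux}) up to $O(L^{-3})$. Its $\xi^0$ part is the ADM energy integrand. Further, $\omega^{0i}{}_j$ differs from the linearized extrinsic curvature by $\di_jk_{0i}$, and $\di_jk_{0i}-\delta_{ij}\di_mk_{0m}$ has zero flux because it is a curl. Hence ${\cal P}(\tau)\to-p_a\tau^a$, where $p^a=(E,{\bf P})$ is the ADM 4-momentum. The limit exists because (\ref{vac}) gives $dU(\tau)=O(L^{-4})$.

First, consider a gauge whose contortion has coordinate components $o(L^{-3/2})$. Then $B=o(L^{-3/2})$ in (\ref{change}). On a given sphere, multiply $\Lambda$ on the left by a constant so that it equals 1 at one point. This does not change $B$. Integrating $d\Lambda=\Lambda B$ along great circles gives $\Lambda-1=o(L^{-1/2})$, and so $B=d\Lambda+o(L^{-2})$. Thus on the sphere
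\[
U'(\tau)-U(\tau)=-\frac1{2\kappa}\,d\left(\eps\,\tau^a\Lambda^{bc}dx^d\right)+o(L^{-2}),
\]
and the limiting 4-momentum is unchanged.

Second, let $\Lambda=e^\lambda$ with $\lambda=L^{-1/2}(f_1X_1+f_2X_2)$ for large $L$. Here $X_1,X_2$ are constant Lorentz generators and $f_1,f_2$ are functions on the unit sphere. Then $B=d\lambda-\frac12[\lambda,d\lambda]+O(L^{-5/2})$, and (\ref{change}) gives
\be\label{shift}
\lim\,({\cal P}'-{\cal P})(\tau)=\frac1{2\kappa}\eps\,\tau^a[X_1,X_2]^{bc}I^d,\qquad I^0=0,\quad I^i=\oint f_1\,df_2\w dn^i .
\ee
Choose $f_2\not\equiv0$ supported in a small cap. One of the forms $df_2\w dn^i$ is not identically zero, so some $f_1$ supported in the cap gives $I\ne0$. Every Lorentz generator is a commutator, because the algebra is ${\mathbb C}^3$ with the vector product. Hence (\ref{shift}) yields every covector that annihilates $I$. Now add to $\lambda$ a second term of the same kind, built from rotated copies of $f_1,f_2$ with disjoint support and with a vector $I'$ not parallel to $I$. The two contributions add, and together they yield every covector.

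Third, return to a gauge with contortion $o(L^{-3/2})$ and consider the centre of mass without the spin term. On $t=0$ write $U'(\di_t)$ as the flux form of a vector field ${\bf D}$. Differentiating (\ref{change}) gives $\dv{\bf D}=o(L^{-3})$. Since $U'(\xi)$ is algebraic in $\xi$, the boost $x^i\di_t+t\di_i$ has the charge
\[
N^i_L({\bf b})=\oint_{|{\bf x}-{\bf b}|=L}x^i\,{\bf D}\cdot{\bf n}\,dS
\]
on a sphere with centre ${\bf b}$. The generator is kept fixed here and only the surface moves. For any field ${\bf F}$ one has $\di_{b^j}\oint{\bf F}\cdot{\bf n}\,dS=\oint n^j\dv{\bf F}\,dS$. Therefore
\[
\frac{\di N_L^i}{\di b^i}=\oint{\bf D}\cdot{\bf n}\,dS+\oint({\bf x}\cdot{\bf n})\dv{\bf D}\,dS\ \longrightarrow\ E,
\]
uniformly for bounded ${\bf b}$. By Gauss's theorem, for any constant ${\bf N}_0$ the flux of ${\bf N}_L-{\bf N}_0$ through $|{\bf b}|=b$ tends to $4\pi b^3E/3$. We collect the three conclusions.

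\begin{result}\label{R2}
For every metric of the above class the following holds.

(a) All gauges with contortion $o(L^{-3/2})$ give the ADM 4-momentum.

(b) Every 4-vector is the limiting 4-momentum in some gauge with contortion $O(L^{-3/2})$.

(c) In every gauge with contortion $o(L^{-3/2})$, and for all ${\bf N}_0$ and $b>0$,
\[
\liminf_{L\to\infty}\ \max_{|{\bf b}|=b}|{\bf N}_L({\bf b})-{\bf N}_0|\ \ge\ |E|\,b/3 .
\]
So for $E\ne0$ none of these gauges gives a surface-independent centre of mass without the spin term.
\end{result}

Finally, consider the completed charges of the Kerr solution. Let $h'=e^\lambda h$, with $h$ given by (\ref{KStet}), and suppose that in the rest frame
\be\label{class}
\lambda=\lambda_1+\lambda_2,\qquad\lambda_2=o(r^{-1}),\qquad\di\lambda_2=o(r^{-2}),
\ee
where $\lambda_1$ generates a radial boost with rapidity ${\rm const}/|\bar{\bf x}|$. Expand $\hat U'-\hat U$ in $\lambda$ and $k$ on the spheres $\bar t={\rm const}$, $|\bar{\bf x}|=L$. By (\ref{id}) the linear term is the exact form $-\frac1{2\kappa}d(\eps\xi^a\lambda^{bc}dx^d)$. The cubic and higher terms are $O(L^{-3})$. The quadratic terms have the types $\xi\lambda\,d\lambda$, $\xi k\,d\lambda$, $\Omega\lambda\lambda$ and $\Omega\lambda k$. In them, with an error $o(L^{-2})$, we may replace $\lambda$ by $\lambda_1$, $k$ by its value for $a=0$, and $\xi^a$ by $\Omega^a{}_i\bar x^i$. Their integral is then a rotationally invariant linear function of $\Omega$. Such a function is zero, because $\Omega$ consists of two 3-vectors. Thus
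\be\label{limit}
\lim_{L\to\infty}\hat{\cal P}'(\xi)={\cal P}_{\rm ball}(\xi)
\ee
on these comoving spheres, for all ten generators and in every gauge (\ref{class}). The static gauge of \cite{EP} is of this type, with rapidity $M/r+O(r^{-2})$.

\section{A moving Kerr black hole as a matter ball}

We turn to the current of freely falling observers. Put $q=\sqrt{2Mr}$ and introduce Doran's coordinates \cite{Doran} by
\[
dT=d\bar t+\frac{q\,dr}{R+q},\qquad d\phi=d\varphi+\frac{aq\,dr}{R^2(R+q)},
\]
with $\phi-\varphi\to0$ at infinity. The metric (\ref{KS}) has the tetrad
\be\label{Doran}
e^0=dT,\quad e^1=\frac\rho R\,dr+\frac q\rho\,\nu,\quad e^2=\rho\,d\theta,\quad e^3=Rs\,d\phi,
\ee
where $\nu=dT-as^2d\phi$. With $Z=qR/\rho^2$, the dual frame is
\[
u=\di_T-Z\di_r,\quad e_1=\frac R\rho\di_r,\quad e_2=\frac1\rho\di_\theta,\quad e_3=\frac{\di_\phi+as^2Z\di_r}{Rs}.
\]
The field $u$ is a unit gradient, hence geodesic. It describes observers falling from rest (relative to the hole) at infinity, whose proper time is $T$, as in \cite{Kerr}.

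In the tetrad (\ref{Doran}), formula (\ref{U}) reads
\[
\kappa U(u)=W[\omega]-W[A],\qquad W[\omega]=\omega^{12}\w e^3+\omega^{23}\w e^1+\omega^{31}\w e^2 .
\]
From $\omega^{ij}(X)=g(e_i,\nabla_Xe_j)$ and the symmetry of $\nabla u$ we get
\[
W[\omega](e_2,e_3)=-\dv e_1,\qquad W[\omega](u,e_3)=\tfrac12\left(e^1([u,e_2])-e^2([u,e_1])\right),
\]
and their cyclic permutations. The divergence is taken on $T={\rm const}$, where the volume element is $\rho^2s\,dr\,d\theta\,d\phi$. The brackets $[u,e_1]$ and $[u,e_3]$ are parallel to $e_1$ and $e_3$ respectively, and $[u,e_2]=R^{-1}(\di_\theta Z)e_1$ modulo $e_2$. Hence
\be\label{Wom}
W[\omega]=-\frac{\di_r(R\rho)}{\rho^2}\,e^2\w e^3-\frac{\di_\theta(\rho s)}{\rho^2s}\,e^3\w e^1-\frac{aMs}{q\rho^2}\,e^1\w e^2+\frac{qa^2sc}{\rho^4}\,e^0\w e^3 .
\ee

To define the gauge, let $\vartheta$ be the polar angle of the Euclidean normal to a spheroid:
\be\label{vt}
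\sin\vartheta=\frac{rs}\rho,\qquad\cos\vartheta=\frac{Rc}\rho,\qquad d\vartheta=\frac{a^2sc}{R\rho^2}\,dr+\frac{rR}{\rho^2}\,d\theta .
\ee
Let $f$ and $w$ be smooth functions of $r$ and $c\in[-1,1]$, and put $\psi=\phi+f$. Let ${\bf E}_1,{\bf E}_2,{\bf E}_3$ be the standard spherical basis of ${\mathbb R}^3$ at the angles $(\vartheta,\psi)$, with ${\bf E}_1$ radial. We take as the proper tetrad
\be\label{gauge}
\begin{aligned}
h'^0&=\cosh w\,e^0-\sinh w\,e^1,\\
(h'^1,h'^2,h'^3)&={\bf E}_1(\cosh w\,e^1-\sinh w\,e^0)+{\bf E}_2\,e^2+{\bf E}_3\,e^3 .
\end{aligned}
\ee
It is smooth on the axis. Indeed, for $f=0$ the fields $e^0$, $e^1$, ${\bf E}_1$ are smooth, and so is
\[
{\bf E}_2e^2+{\bf E}_3e^3=d(Rs\cos\phi,\,Rs\sin\phi,\,rc)-{\bf E}_1\frac\rho R\,dr .
\]
The function $f$ only adds a smooth rotation about the third axis.

The ISC of this gauge is ${\bf E}_i\cdot d{\bf E}_j$ in the boosted frame. Boosting back to (\ref{Doran}) gives
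\[
A^{12}=-\cosh w\,d\vartheta,\qquad A^{23}=-\cos\vartheta\,d\psi,\qquad A^{31}=\cosh w\sin\vartheta\,d\psi .
\]
For $w=f=0$, using (\ref{vt}) and $dr=(R/\rho)e^1-Z\nu$, we find
\[
W[A]=-\Big(\frac r{R\rho}+\frac{rR}{\rho^3}\Big)e^2\w e^3-\Big(\frac c{\rho s}-\frac{a^2sc}{\rho^3}\Big)e^3\w e^1+\frac{qa^2sc}{\rho^4}\,e^0\w e^3 .
\]
This cancels all of (\ref{Wom}) except the $e^1\w e^2$ term. That term is proportional to $a$ and is not closed, so the choice $w=f=0$ works only for the Schwarzschild solution. For general $w$ and $f$ put $Y=\cosh w-1$. Then
\be\label{Uu}
\kappa U(u)=\mu\w dT+(Y\sigma-as^2\mu)\w d\phi+\chi(r,\theta)\,dr\w d\theta ,
\ee
where
\[
\mu=-\frac{aM}{\rho^2}\,dc+\Pi\,df,\qquad\Pi=\frac{qRc}{\rho^2},\qquad\sigma=s\,(R\,d\vartheta+r\,d\theta).
\]
The last term of (\ref{Uu}) is closed, so $\chi$ is not needed. The system for the current is now triangular and linear: $f$ controls $d\mu$, and $Y$ controls the rest. We must solve it with $Y>0$, so that $w$ is real and smooth. From here on $r>|a|$.

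We first make $\mu$ closed. One has
\[
d\mu=\frac{2aMr}{\rho^4}\,dr\w dc+d\Pi\w df,\qquad\di_c\Pi=\frac{qR\,(r^2-a^2c^2)}{\rho^4}>0 .
\]
Regard $f$ as a function of $r$ and $\Pi$. Then $d\mu=0$ is equivalent to
\be\label{feq}
\di_rf\big|_\Pi=\frac{aq}{R\,(r^2-a^2c^2)} .
\ee
Define
\be\label{f}
f=-\frac a2\int_r^\infty\frac{q(y)}{y^2R(y)}\left(1+\frac1{\Delta(y,\Pi)}\right)dy,\qquad
\Delta(y,\Pi)=\left(1-\frac{2a^2y\,\Pi^2}{M(y^2+a^2)}\right)^{1/2},
\ee
where $\Pi=\Pi(r,c)$ is held fixed in the integral. At the lower limit $\Delta=(r^2-a^2c^2)/\rho^2>0$, and $\Delta$ does not decrease with $y$ for $y>|a|$. So $f$ is smooth. At the lower limit we also have $1+\Delta^{-1}=2r^2/(r^2-a^2c^2)$, which gives (\ref{feq}).

We shall need a sign. The integral in (\ref{f}) decreases with its lower limit and does not decrease with $\Pi^2$. At fixed $c\neq0$, since $\rho\le R$,
\[
\di_r\ln\Pi^2=\frac1r+\frac{2r}{R^2}-\frac{4r}{\rho^2}\le\frac{a^2-r^2}{rR^2}<0,
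\]
and $\Pi=0$ at $c=0$. Consequently
\be\label{sign}
a\,\di_rf\big|_c\ge0 .
\ee

Next we find $Y$. By (\ref{vt}), $c\,\sigma=\rho\,d(s\sin\vartheta)$. Also $s\sin\vartheta=rs^2/\rho=1-\zeta^2$, where
\[
\zeta=\frac{c\,\Gamma}{2\rho},\qquad\Gamma=2\left[\rho\Big(r+\frac{a^2}{\rho+r}\Big)\right]^{1/2}>0 .
\]
Hence $\sigma=-\Gamma\,d\zeta$. Comparing the $dc$ components gives $\Gamma\di_c\zeta=r(1+R^2/\rho^2)>0$. Since $\zeta=\pm1$ at $c=\pm1$, the pair $(r,\zeta)$ is a smooth global replacement for $(r,c)$. From $d\mu=0$ we obtain
\[
d(as^2\mu)=-2ac\,dc\w\mu=G\,dr\w d\zeta,\qquad G=\frac{2c\,\Pi\;a\,\di_rf|_c}{\di_c\zeta}.
\]
Here $G\ge0$ by (\ref{sign}) and $c\,\Pi\ge0$.

The substitution $y\to ry$ in (\ref{f}) shows that $r^{3/2}f$ is a smooth function of $(1/r,c)$ up to $1/r=0$. The same then holds for $r^3G$. Let $m(r)$ be any smooth positive function on $r>|a|$ that equals $M$ for large $r$, and set
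\be\label{Y}
\cosh w-1=Y=\frac1\Gamma\left[2m(r)+\int_r^\infty G(y,\zeta)\,dy\right],
\ee
with $\zeta$ held fixed in the integral. The integral converges and is non-negative. So $Y>0$, and (\ref{Y}) defines a smooth $w>0$. Now $d(Y\sigma-as^2\mu)=-2m'dr\w d\zeta$, and (\ref{Uu}) gives
\be\label{current}
dU(u)=\varrho\;d\bar x\w d\bar y\w d\bar z,\qquad\varrho=\frac{m'(r)\,\di_c\zeta}{4\pi\rho^2}.
\ee
This is the current (\ref{ballcur}). The integral of $\varrho$ between two spheroids is the increment of $m$. The flux of (\ref{Uu}) through a surface of constant $T$ and $r$ tends to $\kappa^{-1}\,2M\cdot4\pi=M$ as $r\to\infty$. By Stokes's theorem it equals $m(r)$ for every $r$.

It remains to find the global charges. Put $\beta=\sqrt{2M/r}$. Since $\Gamma=2r+O(r^{-1})$, we have $Y=M/r+O(r^{-3})$ and $\sinh w=\beta+O(r^{-3/2})$. Also $\psi-\varphi=O(r^{-3/2})$. Let $\simeq$ denote equality of Cartesian components up to $O(r^{-3/2})$. All these components are smooth functions of $r^{-1/2}$ and of the direction, so the errors have derivatives $O(r^{-5/2})$. We have
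\[
e^0\simeq d\bar t+(\beta-\beta^2)\,dr,\qquad e^1\simeq\beta\,d\bar t+(1+\beta^2)\,dr .
\]
The time and radial legs of (\ref{gauge}) and (\ref{KStet}) are therefore
\[
\begin{aligned}
h'^0&\simeq(1-\tfrac12\beta^2)\,d\bar t-\beta^2dr,\qquad& h'^r&\simeq(1+\tfrac12\beta^2)\,dr,\\
h^0&\simeq d\bar t-\tfrac12\beta^2(d\bar t+dr),& h^r&\simeq dr+\tfrac12\beta^2(d\bar t+dr),
\end{aligned}
\]
and the transverse legs agree to this order. Thus $h'^0\simeq h^0-(M/r)h^r$ and $h'^r\simeq h^r-(M/r)h^0$. The gauge belongs to the class (\ref{class}), and its contortion is $O(r^{-2})$. On the slice $t=0$ the ratio $r/|{\bf x}|$ stays between positive constants at large distances. So Result~\ref{R2}(a) and (\ref{limit}) both apply, and we arrive at the main statement.

\begin{result}\label{R3}
Take a Kerr black hole with $M>0$ and arbitrary $a$, velocity, position and spin direction. Let $m(r)$ be smooth and positive for $r>|a|$ and equal to $M$ for large $r$. Then (\ref{gauge}), (\ref{f}) and (\ref{Y}) define a gauge that is smooth on all of $r>|a|$, axis included. For $|a|<M$ this region contains the exterior and the future event horizon. In this gauge:

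(a) The Noether current of the freely falling observers $u$ is the ball current $[\gamma\varrho,\gamma\varrho{\bf v}]$, with $\varrho$ given by (\ref{current}). Their charge on the spheroid of radius $r$ is $m(r)$.

(b) The total energy and momentum are $\gamma M$ and $\gamma M{\bf v}$, and all ten completed charges on large comoving spheres tend to (\ref{ball}).

(c) For $m\equiv M$ all four components of the current of $u$ vanish identically, and its charge is $M$ on every enclosing surface.
\end{result}

\section{Conclusion}

First, Result~\ref{R3}(c) supplies the gauge sought in \cite{Kerr} for TEGR. It concerns the unmodified Noether current and does not use the spin term. The equivalence principle and the correct 4-momentum hold in the same gauge. This gauge also obeys the ``turning off'' gravity rule of \cite{EPT}: for $m\equiv M$ one has $f\propto\sqrt M$ and $Y\propto M$, so (\ref{gauge}) becomes the Cartesian tetrad as $M\to0$.

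Second, let $m$ increase from $0$ at $r=|a|$ to $M$ at some $r_0$. Then $\varrho$ is non-negative, vanishes for $r>r_0$ and has integral $M$. The volume integrals of \cite{EP} for a matter ball then apply literally to the black hole. For $a=0$ one has the usual relation $\varrho=m'/4\pi r^2$. Because $m$ can be chosen freely, the profile has no invariant meaning. The 4-momentum does, in the class of gauges described by Result~\ref{R2}(a), and Result~\ref{R2}(b) shows that the decay rate there cannot be relaxed.

Third, Result~\ref{R2}(c) shows that no gauge of that class gives a full set of Poincar\'e charges without the spin term. With this term the angular momentum is $aM$ throughout the class (\ref{class}), although its division between the two parts of (\ref{hatU}) varies. The spin term carries one third of it in the Kerr--Schild gauge. It carries two thirds in the gauge (\ref{gauge}), where the $d\varphi$ component of the time leg is asymptotically twice as large.

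The gauges of Results~\ref{R1} and \ref{R3} are different. In the first the ten charges are exact at finite distance, while in the second they are obtained as limits. We have not treated other families of geodesic observers, or the corresponding question of \cite{Kerr} in the symmetric teleparallel theory.

\end{document}
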